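\documentclass[11pt,reqno]{article}
\usepackage{amsmath,amsthm,amsfonts,amssymb}

\newtheorem{Theorem}{Theorem}
\newtheorem{Corollary}{Corollary}
\newtheorem{Proposition}{Proposition}
\newtheorem{Lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{Definition}{Definition}
\newtheorem{Example}{Example}
\newtheorem{Remark}{Remark}

\def\fa{{\mathcal F}}
\def\cP{{\mathcal P}}
\def\cA{{\mathcal A}}
\def\cD{{\mathcal D}}
\def\bc{{\mathbb C}}
\def\bd{{\mathbb D}}
\def\bp{{\mathbb P}}
\def\bq{{\mathbb Q}}
\def\bz{{\mathbb Z}}
\def\re{{\mathbb R}}
\def\ov{\overline}
\def\Re{\operatorname{Re}}

\title{A sharp globalization theorem and the extension\\ of projective transverse structures}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We sharpen the Globalization theorem of Camacho and Sc\'ardua to a necessary and sufficient condition: extension has to be checked across exactly one separatrix in each of certain subtrees of the resolution, called blocks. As an application we characterize the blocks along which a projective transverse structure can fail to extend. We also obtain an extension theorem on the projective plane with no hypothesis on resonances.
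\end{abstract}

\section{Introduction}

Let $\fa$ be a germ of holomorphic foliation at $0\in\bc^2$, given on a small ball $U$ by a holomorphic one-form $\Omega$ without zeros off the origin. We shrink $U$ whenever convenient. Fix a resolution $\pi\colon\tilde U\to U$ of $\fa$ (\cite{Sei}) made of at least one blow-up, and put $E=\pi^{-1}(0)$, $\tilde\fa=\pi^*\fa$. The components of $E$ that are not invariant are called \emph{dicritical}. They are pairwise disjoint and everywhere transverse to $\tilde\fa$. Each singular point of $\tilde\fa$ has one of two forms:
\begin{itemize}
\item[(Irr.1)] $x\,dy-\lambda y\,dx+\cdots=0$ with $\lambda\in\bc^*\setminus\bq_+$. There are two separatrices. The point is \emph{resonant} if $\lambda\in\bq_-$, and \emph{nonresonant} otherwise.
\item[(Irr.2)] $x^{k+1}dy-y(1+\mu x^k)dx+\cdots=0$ with $k\ge1$, a \emph{saddle-node}. Besides the \emph{strong separatrix} $\{x=0\}$ there is at most one more, the \emph{central manifold}.
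\end{itemize}
The germ $\fa$ is \emph{nondicritical} if $E$ is invariant, and \emph{of second type} if no central manifold lies in $E$. Generalized curves, whose resolution has no saddle-node, are of second type.

Let $S\subset U$ be a nonempty finite union of separatrices of $\fa$, including all those that issue from singular points of $\tilde\fa$. In the nondicritical case $S$ is the union of all separatrices. The curve $\Delta=\pi^{-1}(S)$ has normal crossings and its dual graph is a tree. We identify its noncompact components with the separatrices in $S$.

Let $\xi$ be a meromorphic $q$-form on $U\setminus S$. We say that $\xi$ \emph{extends across} a component $A$ of $\Delta$ if $\pi^*\xi$ extends meromorphically near some point of $A$ that lies on no other component. By Levi's theorem (\cite{Siu}) it then extends near every such point, and isolated points are always removable. We write $B(\xi)$ for the union of the components across which $\xi$ does not extend.

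\subsection{The sharp Globalization theorem}

\begin{Definition}
A union $B$ of invariant components of $\Delta$ is \emph{admissible} if the following holds at each singular point $p$ of $\tilde\fa$.
\begin{itemize}
\item[(E.1)] If $p$ is nonresonant, $B$ contains neither separatrix of $p$.
\item[(E.2)] If $p$ is resonant, $B$ contains both separatrices or neither.
\item[(E.3)] If $p$ is a saddle-node and $B$ contains its central manifold, then $B$ contains its strong separatrix.
\end{itemize}
The form $\xi$ is \emph{infinitesimally extensible} if $B(\xi)$ is admissible. A \emph{block} is a minimal nonempty admissible set.
\end{Definition}

By Levi's theorem this is the infinitesimal extensibility of Camacho and Sc\'ardua \cite{CS}, who phrase it in terms of fundamental domains. Their Globalization theorem says that such a form extends to $U$ if it extends across \emph{every} resonant separatrix, that is, every separatrix whose holonomy has a root of unity as multiplier. The exact condition is the following.

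\begin{Theorem}[Sharp globalization theorem]\label{T1}
Distinct blocks have no common component, and every block contains a separatrix. For $q\in\{0,1,2\}$ and a set $\Lambda$ of separatrices in $S$, the following are equivalent:
\begin{itemize}
\item[\rm(a)] $\Lambda$ contains a separatrix of each block.
\item[\rm(b)] Every infinitesimally extensible $q$-form that extends across the separatrices in $\Lambda$ extends meromorphically to $U$.
\end{itemize}
\end{Theorem}

The separatrices of a block are resonant, so Theorem~\ref{T1} contains the theorem of \cite{CS}. The least number of separatrices to be tested is the number of blocks. For a nondicritical germ of second type this number is $0$ or $1$, however many resonant separatrices there are.

The main application in \cite{CS} is the extension of a projective transverse structure given on $U\setminus S$, again provided that it extends across every resonant separatrix. In Section~\ref{S4} we show that this proviso cannot simply be deleted, and we determine what is left of it. We attach a holonomy group $\Gamma_R$ to each block $R$ and prove the following.
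\begin{itemize}
\item A structure can fail to extend along $R$ only if $\Gamma_R$ is $\bz$, $\bz^2$ or the fundamental group of the Klein bottle. All three groups occur. In the last two cases a condition on the horn maps of $\Gamma_R$ makes the criterion necessary and sufficient near $R$ (Theorem~\ref{T2}).
\item This characterizes the nondicritical germs of second type that carry a nonextendable structure. Every structure for such a germ extends if its monodromy has no abelian subgroup of index at most two (Corollary~\ref{C1}).
\item On $\bp^2$, a structure given off an invariant algebraic curve always extends if the singularities on the curve are nondicritical and of second type. Neither assumption can be dropped (Corollary~\ref{C2}).
\end{itemize}

The earlier results without a proviso that we know of assume nonresonant generalized curves; see \cite[Corollary 1]{CS} and, for algebraic foliations, \cite{Sc2}. Touzet \cite{To} classified the irreducible singularities with a projective structure of moderate growth. Mol \cite{Mol} studied the extension of meromorphic first integrals.

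\section{Resolution of singularities}

\subsection{The Index theorem}

Let $i_p(A)$ be the Camacho--Sad index of a smooth invariant curve $A$ at $p$. In (Irr.1) the two separatrices have indices $\lambda$ and $1/\lambda$. The strong separatrix of a saddle-node has index $0$. The multiplier of the local holonomy of $A$ is $\exp(2\pi i\,i_p(A))$. If $A$ is compact, the Index theorem \cite{CSad} states that
\[
\sum_{p\in A} i_p(A)=A\cdot A .
\]
We also use that the intersection form on the components of $E$ is negative definite.

\subsection{Resolution of singularities: blocks}

Put two invariant components of $\Delta$ in the same \emph{class} if they are joined by a chain of components in which consecutive members meet at resonant singularities.

\begin{Lemma}\label{L1}
The blocks are the classes that contain no nonresonant singularity and no central manifold. Every nonempty admissible set contains a block.
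\end{Lemma}

\begin{proof}
By (E.2) an admissible set is a union of classes. A class as in the statement is admissible, so it is a block. For each saddle-node with two separatrices, draw an arrow from the class of the strong separatrix to the class of the central manifold. There is no oriented cycle, because the dual graph of $\Delta$ is a tree. Start in a nonempty admissible set $B$ and follow arrows backwards. By (E.3) we stay in $B$, and we end at a class that receives no arrow. By (E.1) this class is as in the statement.
\end{proof}

The next argument is that of Toma's proof of the separatrix theorem \cite{Toma}; see also \cite{CR}.

\begin{Lemma}\label{L2}
Let $R=\bigcup R_i$ be a block. There are positive integers $k_i$ such that $Z=\sum k_iR_i$ satisfies $Z\cdot R_i=0$ for every compact $R_i$. In particular $R$ contains a separatrix.
\end{Lemma}

\begin{proof}
Components of $R$ meet only at resonant points, where the two indices are reciprocal negative rationals. Since $R$ is a tree, we can choose the $k_i$ so that $i_p(R_i)=-k_j/k_i$ whenever $p\in R_i\cap R_j$, $i\ne j$. All other singular points on $R_i$ are saddle-nodes with $i_p(R_i)=0$. For compact $R_i$ the Index theorem now reads $Z\cdot R_i=0$. If $R$ were contained in $E$ we would get $Z\cdot Z=0$, which is impossible.
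\end{proof}

\begin{Lemma}\label{L3}
If $\fa$ is nondicritical and of second type, every block contains $E$. Hence there is at most one block.
\end{Lemma}

\begin{proof}
A separatrix of a block $R$ meets $E$ at a singular point. This is not a saddle-node, since its central manifold lies neither in $R$ nor in $E$. So it is resonant, and $R$ contains a component of $E$. No corner of $E$ is a saddle-node, so (E.1) and (E.2) give $E\subset R$.
\end{proof}

\section{Proof of the sharp Globalization theorem}

The first sentence of Theorem~\ref{T1} follows from Lemmas~\ref{L1} and~\ref{L2}.

Assume (a), and let $\xi$ be as in (b). If $B(\xi)$ were nonempty it would contain a block, and hence a member of $\Lambda$. Thus $B(\xi)$ is empty. So $\xi$ is meromorphic on $U\setminus\{0\}$, and therefore on $U$.

Now suppose that a block $R$ contains no member of $\Lambda$, and take $Z$ from Lemma~\ref{L2}. Then $Z\cdot A\geq0$ for every component $A$ of $E$, with equality if $A\subset R$. For each $A$ choose $Z\cdot A$ disjoint discs transverse to $A$ and disjoint from the other components of $\Delta$. Let $C$ be the sum of all these discs. The divisor $Z-C$ is orthogonal to every component of $E$.

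Let $f$ be a meromorphic function on $U$ with divisor $\pi_*(Z-C)$. The divisor of $f\circ\pi$ differs from $Z-C$ by a divisor that is supported on $E$ and orthogonal to its components. By negative definiteness the two divisors are equal. Hence the polar set of $1/(f\circ\pi)$ is exactly $R$. The forms
\[
e^{1/f},\qquad e^{1/f}dx,\qquad e^{1/f}dx\wedge dy
\]
are holomorphic on $U\setminus S$ and have $B(\xi)=R$. They are infinitesimally extensible and extend across $\Lambda$, but they do not extend to $U$. So (b) fails. \qed

\section{Foliations with projective transverse structure}\label{S4}

\subsection{Projective transverse structures and differential forms}

A \emph{projective transverse structure} $\cP$ is an atlas of submersions to $\ov\bc$ that define the foliation and differ by M\"obius maps. Write $\{g\}$ for the Schwarzian derivative of $g$. If $y$ is a local transverse coordinate and $\delta(y)$ is a chart of $\cP$, the holomorphic function $\phi=\{\delta\}$ depends only on $\cP$ and $y$. It transforms as a \emph{projective connection}:
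\[
g^*\phi=(\phi\circ g)\,g'^2+\{g\}.
\]
Thus $\cP$ is the same as a holonomy-invariant projective connection on transversals. Connections are holomorphic unless we say otherwise. A connection on a punctured disc is \emph{tame} if $\phi$ is meromorphic at the center, and \emph{wild} otherwise.

Fix a meromorphic one-form $\eta$ on $U$ with $d\Omega=\eta\wedge\Omega$. A structure $\cP$ on $U\setminus S$ determines a meromorphic one-form $\xi$ on $U\setminus S$ with $d\eta=\Omega\wedge\xi$ and $d\xi=\xi\wedge\eta$ (\cite{Sc1}). The triples $(\Omega,\eta,\xi)$ so obtained are the \emph{true} projective triples of \cite{CS}. In a flow box write $\Omega=g\,dy$ and $\eta=dg/g+h\,dy$. Then
\begin{equation}\label{xi}
\xi=-\frac1g\Big(dh+\frac{h^2}{2}\,dy+\phi(y)\,dy\Big).
\end{equation}
As $\phi$ depends only on $y$, the form $\xi$ extends across every dicritical component. It extends across an invariant component exactly when $\phi$ is tame on a transversal to it. We write $B(\cP)=B(\xi)$, and we say that $\cP$ \emph{extends} if $\xi$ does.

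\begin{Remark}
An arbitrary meromorphic triple has the form \eqref{xi} with $\phi$ meromorphic, and such triples must be excluded. For $\lambda\notin\re$ let $t=\log y-\lambda\log x$, and let $\wp$ be the Weierstrass function of the lattice $2\pi i(\bz+\lambda\bz)$. Then $\wp(t)$ is a meromorphic connection for $x\,dy-\lambda y\,dx=0$ off the axes, and its poles accumulate on both axes.
\end{Remark}

\subsection{Local diffeomorphisms preserving a projective connection}

The next lemma corresponds to the linearization statement that \cite{CS} quotes from \cite{To}. We include a proof that assumes nothing about growth. It relies on P\'erez-Marco's construction and on his idea of transporting the minimality of a circle map to the plane.

Theorems 1 and 2 of \cite{PM} say the following. Let $h(0)=0$ and $h'(0)=e^{2\pi i\alpha}$ with $\alpha\in\re\setminus\bq$, and let $h^{\pm1}$ be univalent near the closed disc $\ov\bd_r$. Then there is a full continuum $K\subset\ov\bd_r$ that contains $0$, meets $\partial\bd_r$, and satisfies $h(K)=K$. If $\Psi\colon\ov\bc\setminus\ov\bd_1\to\ov\bc\setminus K$ is a conformal isomorphism fixing $\infty$, then $\Psi^{-1}h\Psi$ extends to an analytic diffeomorphism of the unit circle with rotation number $\alpha$. By Denjoy's theorem this circle map is minimal.

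\begin{Lemma}[irrational case]\label{L4}
Let $h$ be a germ of diffeomorphism of $(\bc,0)$ whose multiplier is not a root of unity. If $h$ preserves a connection $\phi$ on a punctured disc, then $h$ is linearizable and $\phi$ is tame.
\end{Lemma}

\begin{proof}
In a linearizing coordinate the Laurent series of $\phi$ must reduce to $c/z^2$. So it suffices to prove linearizability, and by Koenigs' theorem we may assume $|h'(0)|=1$. We show that the forward iterates of $h$ are uniformly bounded near $0$, which implies it.

Let $\delta$ be a developing map of $\phi$ on the universal cover of the punctured disc. The generator of the deck group and a lift of $h$ act on $\delta$ by commuting M\"obius maps $M_1$ and $M_2$. Two commuting M\"obius maps lie in a complex one-parameter subgroup unless both are involutions. So $M_1$ and $M_2^2$ preserve a nonzero holomorphic vector field on $\ov\bc$. Its pull-back by $\delta$ descends to a holomorphic vector field $Y\not\equiv0$ on the punctured disc, invariant by $h^2$. We may replace $h$ by $h^2$.

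Take $r$ so small that $h^{\pm1}$ are univalent near $\ov\bd_{2r}$ and $Y\circ h=h'Y$ holds on $\ov\bd_{2r}\setminus\{0\}$. Take $K\subset\ov\bd_r$ as above, and choose $p\in\partial K\setminus\{0\}$ with $Y(p)\ne0$. The field $Y$ is bounded on $r\le|z|\le2r$. Hence, for small $\varepsilon$, every integral curve of $Y$ defined for complex times $|\tau|<\varepsilon$ and starting in $\ov\bd_r$ stays in $\bd_{2r}$. The map $h$ sends such a curve starting on $K$ to another one. By induction all $h^n$, $n\ge0$, are defined on a round disc $W$ centered at $p$, with values in $\bd_{2r}$.

Choose two points of $K\cap W$, and a point of $W\setminus K$ not collinear with them. The segments from the third point towards the first two, stopped when they reach $K$, form a crosscut $\gamma\subset W$ of $\ov\bc\setminus K$ with distinct endpoints. Let $N$ be the side of $\gamma$ that does not contain $\infty$. Since $\partial N\subset K\cup\gamma$, induction and the maximum principle give $h^n(N)\subset\bd_{2r}$ for all $n\geq0$.

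The crosscut $\Psi^{-1}(\gamma)$ also has distinct endpoints (\cite[Proposition 2.14]{Pom}). So $\Psi^{-1}(N)$ contains an exterior half-neighborhood of each point of some open arc of the unit circle. By minimality finitely many forward images of this arc cover the circle. Therefore $K\cup N\cup h(N)\cup\dots\cup h^{n}(N)$ is a neighborhood of $K$ for some $n$. All forward iterates of $h$ are bounded by $2r$ there.
\end{proof}

Now let $h\ne\mathrm{id}$ be tangent to the identity. A punctured neighborhood of $0$ is covered by petals $P_j$ with Fatou coordinates $t_j\sim cz^{-k}$, $t_j\circ h=t_j+1$. These map the petals onto sectors $|\arg(\pm t-t_0)|<3\pi/4$. The orbit space $C_j$ of $P_j$ is a cylinder, identified with $\bc^*$ by $w=e^{2\pi it_j}$. The overlaps of the petals induce the \emph{horn maps}, each of which glues a neighborhood of an end of $C_j$ to a neighborhood of an end of $C_{j+1}$ (\cite{Vor}).

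A connection on $C_j$ is an entire function $\psi_j(t_j)$ of period $1$. We call it \emph{constant} if $\psi_j$ is constant. In the coordinate $w$ this means that it has the form $c/w^2$.

\begin{Lemma}[parabolic case]\label{L5}
The $h$-invariant connections near the puncture correspond bijectively to the families $(\psi_j)$ of connections on the $C_j$ that are matched by the horn maps. The connection is tame if and only if every $\psi_j$ is constant.
\end{Lemma}

\begin{proof}
On $P_j$ write $\phi=\psi_j(t_j)\,t_j'^2+\{t_j\}$. Invariance means that $\psi_j$ has period $1$, and then it extends to an entire function. This gives the bijection. On slightly smaller petals, which still cover, $t_j'$, $1/t_j'$ and $\{t_j\}$ are bounded by powers of $1/|z|$. So $\phi$ is tame if all $\psi_j$ are constant. Conversely, if $\phi$ is tame then $\psi_j$ has polynomial growth on $0\le\Re t\le1$, and its nonconstant Fourier coefficients vanish.
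\end{proof}

The renormalization in the next proof is of the kind used by Nakai \cite{Nak}.

\begin{Lemma}[rigidity]\label{L6}
Let $\psi$ be a nonconstant entire function of period $1$. Let $g$ be holomorphic on a sector $|\arg(t-t_0)|<\theta$, where $t_0>0$ and $\theta>\pi/2$, with $g(t)/t\to1$ at infinity. If $g^*\psi=\psi$, then $g$ is the translation by a period of $\psi$.
\end{Lemma}

\begin{proof}
Write $\psi=\sum a_me^{2\pi imt}$. Its periods form the group $\frac1d\bz$, where $d=\gcd\{m:a_m\neq0\}$. By Cauchy's estimates $g_n(t)=g(t+n)-g(n)$ tends to $t$ locally uniformly as $n\to+\infty$. The map $g_n$ pulls the connection $\psi(g(n)+\cdot)$ back to $\psi$. Hence $\psi(g(n)+\cdot)\to\psi$, so $a_me^{2\pi img(n)}\to a_m$ for every $m$. It follows that the distance from $g(n)$ to $\frac1d\bz$ tends to $0$. Since $g(n+1)-g(n)\to1$, the sequence $g(n)-n$ converges to a period. Subtracting this period from $g$, we may assume that $g(t+n)-n\to t$.

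Let $\delta\colon\bc\to\ov\bc$ be a developing map of $\psi$, with $\delta(t+1)=L\circ\delta(t)$ and $\delta\circ g=M\circ\delta$. Then
\[
\delta\big(g(t+n)-n\big)=L^{-n}ML^n\circ\delta(t),
\]
so $L^{-n}ML^n$ tends to the identity. Lift $L$ and $M$ to $\mathrm{SL}_2(\bc)$, choosing the lift of $M$ with trace $2$. The sequence $L^{-n}(M-I)L^n$ is an orbit of a linear operator on a finite-dimensional space, and it tends to $0$. So it tends to $0$ exponentially. As $\delta$ is locally injective, $g(t)-t=O(e^{-\kappa t})$ on the positive real axis for some $\kappa>0$.

Take $\pi/2<\theta'<\theta$ and $t_1$ large. The substitution $t=t_1+s^{2\theta'/\pi}$ turns $(g(t)-t)/t$ into a bounded function $F$ on $\Re s>0$. On the real axis $F$ decays faster than every exponential. The Phragm\'en--Lindel\"of principle, applied in the two quadrants and then in the half-plane, gives $|F(s)e^{ns}|\le\sup|F|$ for all $n$. Thus $F=0$.
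\end{proof}

\subsection{Extension to irreducible singularities}

On the universal cover of a punctured transversal with coordinate $z$ we use $\zeta=-\log z$, and we put $T(\zeta)=\zeta+2\pi i$. Let $\cA$ be the group of germs at $\Re\zeta=+\infty$ of holomorphic maps
\[
g(\zeta)=a\zeta+b+o(1),\qquad a>0 .
\]
Here $g$ is defined, and the estimate is uniform, far to the right in every horizontal strip. We call $a$ the \emph{slope}. Lifts of holonomy maps between transversals to one leaf belong to $\cA$ and have slope $1$.

Express a connection on the punctured transversal in the coordinate $\zeta$, and put
\[
m(s)=\log\big(1+\max\{|\phi(\zeta)|:s_0\le\Re\zeta\le s\}\big)
\]
for a fixed large $s_0$. The connection is tame if and only if $m(s)=O(s)$. Suppose two such connections satisfy $\phi_1=g^*\phi_2$ with $g\in\cA$ of slope $a$. Since $g'\to a$ and $\{g\}\to0$, we have
\begin{equation}\label{growth}
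m_1(s)\le m_2(as+O(1))+O(1).
\end{equation}

\begin{Lemma}[resonant case]\label{L7}
Let $p$ be resonant, with separatrices $A_1,A_2$ and transversals $\Sigma_1,\Sigma_2$ to them.
\begin{itemize}
\item[\rm(i)] The passage along the leaves from $\Sigma_1$ to $\Sigma_2$ (the Dulac map) is an element of $\cA$ of slope $-i_p(A_2)$.
\item[\rm(ii)] A holonomy-invariant connection on the punctured $\Sigma_1$ is induced by a structure on a neighborhood of $p$ minus $A_1\cup A_2$. This neighborhood may be taken to contain the centers of both transversals.
\end{itemize}
\end{Lemma}

\begin{proof}
In suitable coordinates on a bidisc of radius $2$, the foliation is generated by $x\partial_x-\nu y(1+xyH)\partial_y$ with $\nu\in\bq_+$ and $H$ small (\cite{MM}). Take $A_1=\{y=0\}$, $\Sigma_1=\{x=1\}$ and $\Sigma_2=\{y=1\}$, so that $i_p(A_2)=-1/\nu$.

(i) Put $x=e^{-u}$ and $y=e^{-v}$. Along the leaves $d(v+\nu u)=-\nu xyH\,du$. Start at $(u,v)=(0,\zeta)$ and lift the segment from $u=0$ to $u=\zeta/\nu$. As long as $|v+\nu u-\zeta|<1/2$ we have $|xy|=O(e^{-c\Re\zeta})$ for some $c>0$. Hence $v+\nu u=\zeta+o(1)$ along the whole lift, and the leaf reaches $v=0$ at $u=\zeta/\nu+o(1)$.

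(ii) By invariance the connection spreads to a structure on the region $\{1/2<|x|<2,\ 0<|y|<\varepsilon\}$. The real flow of the vector field increases $|x|$ and decreases $|y|$ exponentially. It therefore carries into this region every point of the bidisc that is close to the axes and not on them. Pull the structure back by the flow. The result does not depend on the time used, since each trajectory stays in the region during a single interval.
\end{proof}

\begin{Lemma}[saddle-node case]\label{L8}
Let $p$ be a saddle-node and $\Sigma$ a transversal to its strong separatrix. A holonomy-invariant connection on the punctured $\Sigma$ is induced by a unique structure on a neighborhood of $p$ minus the separatrices. If there is a central manifold, the growth functions on transversals to the two separatrices satisfy
\begin{equation}\label{sn}
m_{\mathrm{central}}(s)\le m_{\mathrm{strong}}\big(\tfrac1k\log s+O(1)\big)+O(1).
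\end{equation}
\end{Lemma}

\begin{proof}
We use the sectorial normalization \cite{MR1}. A punctured $x$-disc is covered by $2k$ sectors $V_j$. On $V_j\times\bd_2$ the foliation has a submersive first integral
\[
w_j=y_j(x,y)\,x^{-\mu}e^{1/(kx^k)},\qquad y_j\to y\ \text{ as }x\to0 .
\]
The transitions from $w_j$ to $w_{j+1}$ are alternately affine maps $w\mapsto a_jw+c_j$ and germs of diffeomorphisms fixing $0$. The central manifold exists exactly when all $c_j$ vanish, and then it is $\{w_j=0\}$. On $\Sigma=\{y=1\}$ the $V_j$ are petals of the holonomy, with Fatou coordinates $t_j=-\frac1{2\pi i}\log w_j$.

By Lemma~\ref{L5} the given connection equals $w_j^*\chi_j$ on $V_j$, where $\chi_j$ is a connection on $\bc^*$. The structures $w_j^*\chi_j$ agree on overlaps by the identity principle, which also gives uniqueness. If all $c_j$ vanish, they define a structure off the two separatrices. If some $c_j\neq0$, the identity $\chi_j(w)=a_j^2\chi_{j+1}(a_jw+c_j)$ shows that $\chi_j$ and $\chi_{j+1}$ are regular at $0$. Regularity at $0$ passes through every transition that fixes $0$. So all the $\chi_i$ are regular at $0$, and we get a structure off the strong separatrix.

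Finally, $w_j$ is a coordinate on a transversal to the central manifold, with logarithmic coordinate $2\pi it_j$. Each value $w_j$ of modulus $e^{-s}$, $s$ large, is attained on $\Sigma$ at a point where $|x|^{-k}$ is comparable to $s$. At that point the map $-\log x\mapsto t_j$ has large derivative and bounded Schwarzian. This gives \eqref{sn}.
\end{proof}

We recover Proposition 4 of \cite{CS} for true triples.

\begin{Proposition}\label{P1}
For every structure $\cP$ on $U\setminus S$, the set $B(\cP)$ is admissible.
\end{Proposition}

\begin{proof}
We saw that $B(\cP)$ contains no dicritical component. Condition (E.1) follows from Lemma~\ref{L4}, condition (E.2) from Lemma~\ref{L7}(i) and \eqref{growth}, and condition (E.3) from \eqref{sn}.
\end{proof}

\subsection{Extension along a block}

We combine the holonomy groups of the components of a block into one group. Transport of holonomy across corners is used in \cite{CLS}, and groups of germs on the logarithmic cover appear in \cite{PRT}.

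Let $R=R_1\cup\dots\cup R_n$ be a block, and choose a transversal $\Sigma_i$ to each $R_i$. The holonomy group of $R_i$ is generated by loops around singular points, at which the indices are rational. So the lifts of its elements form a finitely generated group $G_i\subset\cA$ containing $T$. Its elements have the form $\zeta+b+o(1)$ with $b\in2\pi i\bq$. Composing holonomy maps and Dulac maps along the tree $R$, we get maps $\cD_i\in\cA$ of rational slope from the cover of $\Sigma_1$ to the cover of $\Sigma_i$.

\begin{Definition}
The \emph{group of the block} is the subgroup $\Gamma_R\subset\cA$ generated by the groups $\cD_i^{-1}G_i\cD_i$.
\end{Definition}

Other choices give a conjugate group. The constant term $b$ is a homomorphism $\Gamma_R\to2\pi i\bq$. Its image is nonzero and finitely generated, hence infinite cyclic. Let $\Gamma_R^0$ be its kernel. By a structure \emph{near $R$} we mean a germ along $R\cap E$ of a structure on the complement of $\Delta$.

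\begin{Lemma}\label{L9}
Restriction to $\Sigma_1$ is a bijection from the structures near $R$ to the $\Gamma_R$-invariant connections on the punctured $\Sigma_1$.
\end{Lemma}

\begin{proof}
The restriction of a structure is invariant, and it determines the structure by the identity principle. Conversely, transport an invariant connection by $\cD_i$. The result is $G_i$-invariant. So it descends to the punctured $\Sigma_i$ and spreads along every compact part of $R_i$ free of singular points. Lemmas~\ref{L7} and~\ref{L8} continue it around the singular points. The two continuations at a corner agree by the definition of the $\cD_i$.
\end{proof}

\begin{Proposition}\label{P2}
If $\Gamma_R$ preserves a wild connection, then $\Gamma_R^0$ is trivial or infinite cyclic.
\end{Proposition}

\begin{proof}
Assume $\Gamma_R^0\neq1$. We claim that on some $\Sigma_i$ it contains the lift $h$ of a nontrivial germ tangent to the identity in a coordinate $z^{1/N}$.

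If the local holonomy at some singular point of $R$ has infinite order, as it does at a saddle-node, take a power of it. Otherwise all singular points of $R$ are linearizable (\cite{MM}), and the Dulac maps are linear in suitable logarithmic coordinates. In that case every $g\in\Gamma_R$ satisfies $gT^N=T^{N'}g$ for some $N,N'\geq1$, since the maps with this property form a group. If $g\in\Gamma_R^0$ then $N=N'$, so $g$ descends to a germ tangent to the identity in $z^{1/N}$. This proves the claim.

The connection is wild on $\Sigma_i$ by \eqref{growth}. By Lemma~\ref{L5} its expression $\psi$ in the Fatou coordinate $t$ of some petal of $h$ is nonconstant. Replacing $h$ by $h^{-1}$ if necessary, we take this petal to be attracting. On a lift of the petal we have $t=ce^{\beta\zeta}(1+o(1))$ with $\beta>0$.

Each $g\in\Gamma_R^0$ is of the form $\zeta+o(1)$. So in the coordinate $t$ it is defined on a sector of half-opening $2\pi/3$ and satisfies $g(t)/t\to1$. By Lemma~\ref{L6} it is the translation by a period of $\psi$. Thus $\Gamma_R^0$ embeds in the cyclic group of periods.
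\end{proof}

If $\Gamma_R^0$ is trivial, then $\Gamma_R\cong\bz$. Suppose instead that $\Gamma_R^0=\langle h\rangle$ is infinite cyclic. Then $\Gamma_R$ is an extension of $\bz$ by $\bz$, so it is $\bz^2$ or the Klein bottle group. Since $T^2$ commutes with $h$, the map $h$ is the lift of a germ tangent to the identity in $z^{1/2}$. Its lifted petals give cylinders $C_j$, $j\in\bz$, joined by horn maps. The points of $C_j$ are the half-orbits of $h^{\pm1}$ that escape along the axis of the $j$th petal. As $\Gamma_R$ normalizes $\langle h\rangle$, it permutes the cylinders biholomorphically.

\begin{Definition}
The block $R$ is \emph{exceptional} in either of the following cases:
\begin{itemize}
\item[(I)] $\Gamma_R^0$ is trivial.
\item[(II)] $\Gamma_R^0$ is infinite cyclic, and the cylinders $C_j$ carry a $\Gamma_R$-invariant family of connections, matched by the horn maps and not all constant.
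\end{itemize}
\end{Definition}

\begin{Theorem}\label{T2}
Let $\fa$ be any germ of foliation at $0\in\bc^2$.
\begin{itemize}
\item[\rm(i)] A block $R$ is exceptional if and only if some structure near $R$ is wild along $R$. In that case $\Gamma_R$ is $\bz$, $\bz^2$ or the Klein bottle group.
\item[\rm(ii)] A projective transverse structure on $U\setminus S$ extends to $U$ if and only if it extends across one separatrix of each exceptional block. If no block is exceptional, every structure extends.
\end{itemize}
\end{Theorem}

\begin{proof}
(i) By Lemma~\ref{L9} we must show that $R$ is exceptional exactly when $\Gamma_R$ preserves a wild connection. If it does, Proposition~\ref{P2} and Lemma~\ref{L5} put us in case (I) or (II).

Conversely, in case (II) Lemma~\ref{L5} gives a wild connection in the coordinate $z^{1/2}$. It is invariant by $\Gamma_R$, in particular by $T$, so it descends to the punctured $\Sigma_1$. In case (I) we have $\Gamma_R=\langle\sigma\rangle$ with $\sigma^\ell=T$ for some $\ell\geq1$. So $\sigma$ is the lift of a germ of order $\ell$, which is a rotation in a suitable coordinate $z$. The connection $z^{-2}\exp(z^{-\ell})$ is invariant and wild.

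(ii) By (i) the structure extends across every block that is not exceptional. Now apply Proposition~\ref{P1} and Theorem~\ref{T1}.
\end{proof}

\begin{Example}\label{E1}
Let $t$ be a multivalued submersion that defines $\fa$ on $U\setminus S$, with monodromy of the form $t\mapsto\pm t+2\pi in$. The connection equal to $\cosh t$ in the coordinate $t$ defines a structure on $U\setminus S$. Take
\[
t=\frac1f,\qquad t=\frac1{xy}+\log x,\qquad t=\frac1{\sqrt y}+\log\frac{x+\sqrt y}{x-\sqrt y},
\]
where $f$ is a nonconstant holomorphic germ with $f(0)=0$. In each case $dt^2$ is meromorphic and $\cosh t$ has an essential singularity, so the structure does not extend.

The first foliation has a holomorphic first integral and gives the group $\bz$. The second is a resonant singularity with holonomy of infinite order and gives $\bz^2$. The third is $(x^2-y-2xy)dy+4y^2dx=0$. It is nondicritical and of second type, and is resolved by two blow-ups. In the chart $y=vx^2$ it becomes
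\[
x(1-v-2xv)dv+2v(1-v)dx=0 .
\]
The divisor $x=0$ has holonomy $t\mapsto-t$ at $v=0$, and $t\mapsto t\pm2\pi i$ at the saddle-node $v=1$. These maps do not commute, so $\Gamma_R$ is the Klein bottle group.
\end{Example}

\begin{Corollary}\label{C1}
Let $\fa$ be nondicritical and of second type, for instance a nondicritical generalized curve. Some structure on $U\setminus S$ fails to extend if and only if $\fa$ has a nonconstant holomorphic first integral or a block of type {\rm(II)}. The monodromy group of a structure that fails to extend has an abelian subgroup of index at most two.
\end{Corollary}

\begin{proof}
By Lemma~\ref{L3} a block $R$ contains $E$, so structures near $R$ are germs of structures on $U\setminus S$. By Theorem~\ref{T2}, a nonextendable structure exists exactly when there is an exceptional block.

In case (I) there are no saddle-nodes on $R$. The invariant function $z^\ell$ from the last proof spreads, as in Lemma~\ref{L9}, to a bounded holomorphic first integral on $U\setminus S$. This extends to $U$. Conversely, a holomorphic first integral gives a nonextendable structure by Example~\ref{E1}.

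Let $\delta$ be the developing map of a nonextendable structure on the cover of $\Sigma_1$, and write $\delta\circ g=M_g\circ\delta$ for $g\in\Gamma_R$. By van Kampen's theorem $\pi_1(U\setminus S)$ is generated by the fundamental groups of the punctured-disc bundles over the regular parts of the $R_i$, joined along the tree. These groups are generated by meridians and by paths in leaves closed up inside $\Sigma_i$. The developing map is constant along leaves. So the monodromy group is the image of $\Gamma_R$ under $g\mapsto M_g$. Each of the three possible groups $\Gamma_R$ has an abelian subgroup of index at most two.
\end{proof}

The next example shows that the condition on horn maps in (II) is a real restriction. It also shows that a nonextendable structure cannot always be replaced by an extendable one.

\begin{Example}
For each germ of diffeomorphism $\varphi$ of $(\bc,0)$ there is a resonant singularity whose holonomy is tangent to the identity and has two horn maps, the identity at $w=\infty$ and $\varphi$ at $w=0$ (\cite{Vor}, \cite{MR2}). By Lemmas~\ref{L5} and~\ref{L7}, its structures off the separatrices correspond to the connections on $\bc^*$ preserved by $\varphi$ near $0$.

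For $\varphi(w)=2w$ these connections are the $c/w^2$, so every structure extends.

For $\varphi(w)=\log(2e^w-1)$ the connection $\{e^w\}=-1/2$ is preserved, so there is a nonextendable structure. This foliation has no meromorphic projective triple on $U$ at all. Indeed, by \eqref{xi} and Lemma~\ref{L5} such a triple would give an invariant connection $c/w^2$. Subtracting the two invariance equations gives
\[
c\,\varphi'^2/\varphi^2=c/w^2+\tfrac12(1-\varphi'^2).
\]
Now $\varphi'$ is meromorphic on $\bc$ and $\varphi^2$ is not, so $c=0$. Then $\varphi'^2=1$, which is false.
\end{Example}

\subsection{Extension on compact surfaces}

Let $\fa$ be a foliation on a compact complex surface $X$, and $C\subset X$ an invariant curve. Let $\pi$ resolve the singular points of $\fa$ on $C$, blowing up each at least once, and put $\Delta=\pi^{-1}(C)$. For a structure $\cP$ on $X\setminus C$, let $B(\cP)$ be the union of the components of $\Delta$ along which $\cP$ is wild. The proof of Proposition~\ref{P1} is local, so $B(\cP)$ is admissible. The dual graph of $\Delta$ may now have cycles.

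\begin{Theorem}\label{T3}
If $\cP$ does not extend meromorphically to $X$, then $B(\cP)$ contains a block $R$ as described in Lemma~\ref{L1}. Moreover $R$ is the support of an effective divisor $Z$ with $Z\cdot R_i=0$ for every component $R_i$ of $R$.
\end{Theorem}

\begin{proof}
For each component $A$ of $B(\cP)$ let $m_A$ be the growth function on a transversal. None of these functions is $O(s)$. At a resonant point $p\in A\cap A'$, draw an arrow $A\to A'$ of weight $-i_p(A)$, and the reverse arrow with the reciprocal weight. At a saddle-node with both separatrices in $B(\cP)$, draw an arrow from the strong separatrix to the central manifold, with any positive weight. By \eqref{growth} and \eqref{sn}, an arrow $A\to A'$ of weight $a$ gives
\[
m_{A'}(s)\le m_A(as+O(1))+O(1).
\]

Suppose that the product of the weights along an oriented cycle is less than $1$. Then $m_A(s)\le m_A(\theta s)+O(1)$ for some $A$, some $\theta<1$ and all large $s$. This forces $m_A(s)=O(\log s)$, a contradiction.

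Hence no oriented cycle passes through a saddle-node, whose weight can be taken arbitrarily small. Along a cycle of resonant points the product of the weights equals $1$, since the cycle can be traversed both ways. These two facts replace the tree property in the proofs of Lemma~\ref{L1} and of the first assertion of Lemma~\ref{L2}. Those proofs then give $R$ and $Z$.
\end{proof}

\begin{Corollary}\label{C2}
Let $\fa$ be a foliation on $\bp^2$ and $C$ an invariant algebraic curve. Suppose that the singularities of $\fa$ on $C$ are nondicritical and of second type. Then every projective transverse structure on $\bp^2\setminus C$ is given by a rational projective triple.
\end{Corollary}

\begin{proof}
Choose $\Omega$ and $\eta$ rational. If $\xi$ does not extend, take $R$ and $Z$ from Theorem~\ref{T3}. As in Lemma~\ref{L3}, if $R$ meets the exceptional divisor over a point, then it contains that divisor. So $Z$ is orthogonal to all exceptional curves. Hence $Z=\pi^*Z_0$ for a nonzero effective divisor $Z_0$ on $\bp^2$. This gives $0=Z\cdot Z=Z_0\cdot Z_0>0$, a contradiction.
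\end{proof}

Both hypotheses are needed, as the connection $\cosh t$ of Example~\ref{E1} shows. For $t=x$ and $C$ the line at infinity, the only singularity is dicritical. For $t=x+\log y$ and $C$ the union of $\{y=0\}$ with the line at infinity, the singularities are nondicritical, but the one at $[0:1:0]$ is not of second type.

Two questions are not settled here. First, for germs that are dicritical or not of second type, Theorem~\ref{T2}(i) produces a wild structure only near the exceptional block, and we do not decide when it continues to all of $U\setminus S$. Second, we do not know whether every algebraic foliation with a projective transverse structure off an algebraic curve has some rational projective triple. The local analogue is false by Example 2. By Theorem~\ref{T3}, an algebraic counterexample would have, after resolution, an invariant nef divisor of self-intersection zero.

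\end{document}
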